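\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand\cE{{\cal E}}
\newcommand\cF{{\cal F}}
\newcommand\cL{{\cal L}}
\newcommand\e{{\varepsilon}}
\newcommand\fdem{$\Box$}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\bbr{{\mathbb R}}
\def\bbz{{\mathbb Z}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\begin{frontmatter}

\title{The ruin problem for L\'evy-driven linear stochastic equations: a short proof without renewal theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ruin probability $\Psi(u)$ for the solution of a linear SDE driven by two independent L\'evy processes, which describe the business of an insurance company and the return on its investments. Kabanov and Pergamenshchikov showed that $\Psi(u)$ is of order $u^{-\beta}$, where $\beta$ is the Cram\'er exponent of the log price $V$, and that $\Psi(u)\sim Cu^{-\beta}$ if the law of $V_1$ is non-arithmetic and the business process jumps only upward. We give a short proof which needs no renewal theorem and no case analysis of the L\'evy triplets. It rests on an identity for truncated means and on averaging a stochastic integral over cyclic shifts of time. The restriction on the sign of the jumps is not used.
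\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $X^u$ be the capital reserve of a company starting with the capital $u>0$, and let $\tau^u:=\inf\{t\colon X^u_t\le 0\}$. The ruin probability $\Psi(u):=\P(\tau^u<\infty)$ can seldom be computed, so one asks how fast it decays as $u\to\infty$.

We deal with the model of Paulsen, \cite{Paul-93}, in which
\begin{equation}
\label{basic}
X^u_t=u+P_t+\int_{]0,t]}X^u_{s-}dR_s .
\end{equation}
The business process $P$ and the return process $R$ are independent L\'evy processes with the triplets $(a_P,\sigma_P^2,\Pi_P)$ and $(a,\sigma^2,\Pi)$. Throughout, {\bf we assume}, as in \cite{KP}, that the jumps of $R$ are greater than $-1$, that $R$ is not deterministic, and that $P$ is not a subordinator. The price of the risky asset is the stochastic exponential $\cE(R)$, and $V:=\ln\cE(R)$ is a L\'evy process. Put
$$
H(q):=\ln\E\,e^{-qV_1}.
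$$
A law is called non-arithmetic if it is not concentrated on any lattice $\bbz d$.

Our aim is a simple proof of the following result.

\begin{theo}
\label{main}
Let $H(\beta)=0$ for some $\beta>0$ in ${\rm int}\,{\rm dom}\,H$, and let $\int|x|^\beta I_{\{|x|>1\}}\Pi_P(dx)<\infty$. Then
\begin{equation}
\label{bounds}
0<\liminf_{u\to\infty}u^\beta\Psi(u)\le\limsup_{u\to\infty}u^\beta\Psi(u)<\infty .
\end{equation}
If, in addition, $\cL(V_1)$ is non-arithmetic, then $\Psi(u)\sim C_\infty u^{-\beta}$ with $C_\infty>0$.
\end{theo}

This is the main theorem of Kabanov and Pergamenshchikov, \cite{KP}, Th.~1.1, except that there the last assertion also requires that $P$ has only upward jumps.

The proof in \cite{KP} uses a formula of Paulsen and Gjessing to pass from $\Psi$ to the tail of a perpetuity. It then applies three tail theorems: that of Kesten and Goldie, \cite{Kesten, Go91}, its lattice counterpart due to Grincevi\v{c}ius, and Cram\'er's estimate for the maximum of a random walk. These rely on the key renewal theorem on the whole line, in both its non-arithmetic and lattice forms. The lower bound is the criterion of Guivarc'h and Le Page, \cite{GL}, with the proof of Buraczewski and Damek, \cite{BD}. It requires the perpetuity to be unbounded from above, which takes five lemmas running through the possible triplets of $R$ and $P$. One could instead quote the description of the support by Behme, Lindner and Maejima, \cite{BLM}, but this is also proved case by case. Other treatments apply Goldie's theory to the supremum of the discounted losses, see \cite{Nyrh-01, BKM} and, for the Sparre Andersen model, the recent paper \cite{Prom}. They depend on the renewal theorem as well.

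We also work with the supremum, and we replace the two heavy parts of these proofs by short arguments.

First, one elementary statement, Proposition \ref{tail}, does the work of all three tail theorems. It follows from an identity for the truncated means $\E(\xi\wedge v)$. The upper and lower power bounds are read off from this identity in a few lines, whether the law is arithmetic or not. No renewal measure, smoothing or direct Riemann integrability appears.

Second, the case analysis is replaced by Lemma \ref{shift}. A cyclic shift of a deterministic function $f$ does not change the law of $\int_0^1f\,dP$, while the average of the shifted integrals is $P_1\int_0^1f\,ds$. So, for $f>0$, the integral can be a.s. nonnegative only if $P$ is a subordinator.

We have not met these two arguments in the literature on the problem. The other ideas are borrowed. The comparison in Lemma \ref{delta} and the form of the limiting constant are due to Goldie, \cite{Go91}. The stopping argument for the lower bound is that of Buraczewski and Damek, \cite{BD}. To pass from bounds to a limit we use compactness and the Choquet--Deny lemma, as Feller does in his proof of the renewal theorem, \cite{Feller}, Ch.~XI. Conditioning on $V$ is used in \cite{BLM, KP}, and cyclic shifts are familiar from ballot theorems, \cite{Takacs}. Everything borrowed is proved below. Beyond the basics of stochastic calculus and L\'evy processes, we quote only the Helly selection theorem and the Hewitt--Savage zero-one law.

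The paper is arranged as follows. Section \ref{prel} fixes the notation. Section \ref{reduc} expresses $\Psi$ through the supremum of a stochastic integral, and Section \ref{moments} gives the moment bounds. In Section \ref{unb} we show that the supremum is unbounded and prove Theorem \ref{main}. The result on tails, which does not involve L\'evy processes, is in Section \ref{App} (Appendix).

\section{Preliminaries on the driving processes}
\label{prel}

From now on the hypotheses of the first part of Theorem \ref{main} are in force. Let $(\cF_t)$ be the filtration generated by $R$ and $P$, and put
$$
Z_t:=e^{-V_t},\qquad M:=Z_1 .
$$
Since $R$ is not deterministic and $\beta\in{\rm int}\,{\rm dom}\,H$, we have
\begin{equation}
\label{M}
\E M^\beta=1,\qquad \P(M\ne1)>0,\qquad \E M^\beta|\ln M|<\infty .
\end{equation}
In particular, $\P(M>1)>0$ and, by the Jensen inequality, $H(p)<0$ for $p\in]0,\beta[$. The process $Z_t^{\beta/2}$ is dominated by the square integrable martingale $Z_t^{\beta/2}e^{-tH(\beta/2)}$, $t\le 1$, so the Doob inequality gives
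\begin{equation}
\label{Doob}
\E\sup_{t\le1}Z_t^\beta<\infty .
\end{equation}

For a bounded deterministic function $f$ on $]0,1]$, left-continuous with right limits, we write $f\cdot P_t:=\int_{]0,t]}f(s)dP_s$. Integrals of left-continuous adapted processes with right limits are limits of Riemann sums, uniformly on $[0,1]$ in probability, see \cite{Protter}, Ch.~II. This has two standard consequences. First, if $\E e^{izP_t}=e^{t\psi(z)}$, then
\begin{equation}
\label{cf}
\E\,e^{iz f\cdot P_1}=\exp\int_0^1\psi(zf(s))ds .
\end{equation}
Second, as $V$ and $P$ are independent, we may {\it freeze} $V$: the conditional law of $(\int_{]0,t]}Z_{s-}dP_s)_{t\le1}$ given $V$ is the law of $f\cdot P$, where $f$ is the realized path of $Z_-$.

\section{Ruin problem: reduction to a supremum}
\label{reduc}

Put
$$
Y_t:=-\int_{]0,t]}Z_{s-}dP_s,\qquad U:=\sup_{t\ge0}Y_t\ge 0,\qquad \bar G(u):=\P(U>u).
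$$
By independence $[P,R]=0$, and the product formula shows that the solution of (\ref{basic}) is $X^u=(u-Y)/Z$. Ruin therefore occurs if and only if $Y_t\ge u$ for some $t$, whence
\begin{equation}
\label{sandwich}
\bar G(u)\le\Psi(u)\le\bar G(u-1).
\end{equation}
Thus it suffices to prove Theorem \ref{main} with $\bar G$ in place of $\Psi$.

For an integer $n\ge0$ the process $Y^{(n)}_t:=(Y_{n+t}-Y_n)/Z_n$ is independent of $\cF_n$ and has the same law as $Y$. Let
$$
U_n:=\sup_{t\ge0}Y^{(n)}_t,\qquad D_n:=\sup_{t\le1}|Y^{(n)}_t|,\qquad D:=D_0 .
$$
Cutting the time axis at the integers, we get for every $n$
\begin{equation}
\label{split}
Y_n+Z_nU_n\le U\le\sum_{k\ge0}Z_kD_k .
\end{equation}
Also, $U=\max\{\sup_{t\le1}Y_t,\ Y_1+MU_1\}$ and $U_1\ge0$, so that
\begin{equation}
\label{close}
MU_1-D\le U\le MU_1+D .
\end{equation}

\section{Moments of the maximal functions}
\label{moments}

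In this section we do not use that $P$ is not a subordinator. Hence the results apply to $-P$ as well.

\begin{lemm}
\label{D}
$\E D^\beta<\infty$.
\end{lemm}

\noindent
{\sl Proof.} In view of (\ref{Doob}), after freezing $V$ it is enough to bound $\E\sup_{t\le1}|f\cdot P_t|^\beta$ uniformly over deterministic $f$ with $|f|\le1$. Write
$$
P_t=a_Pt+L_t+\sum_{j\le\kappa_t}\eta_j,
$$
where $L$ is a L\'evy martingale with jumps bounded by one and the compound Poisson sum collects the larger jumps. By hypothesis, $\E|\eta_1|^\beta<\infty$. We have
$$
\sup_{t\le1}|f\cdot P_t|\le|a_P|+\sup_{t\le1}|f\cdot L_t|+\sum_{j\le\kappa_1}|\eta_j| .
$$
The moment of order $\beta$ of the last sum is at most $\E\kappa_1^{\beta+1}\,\E|\eta_1|^\beta<\infty$. For $r:=\beta\vee2$ the Burkholder--Davis--Gundy inequality gives
$$
\E\sup_{t\le1}|f\cdot L_t|^r\le C_r\E\Big(\int_{]0,1]}f^2d[L,L]\Big)^{r/2}\le C_r\E[L,L]_1^{r/2}.
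$$
The right-hand side is finite, because $[L,L]$ is a L\'evy process with bounded jumps and so has moments of all orders, \cite{Sato}, Th.~25.3. \fdem

\begin{lemm}
\label{delta}
$\E U^p<\infty$ for $p\in]0,\beta[$, and $\E|U^\beta-(MU_1)^\beta|<\infty$.
\end{lemm}

\noindent
{\sl Proof.} The moments $\E(Z_kD_k)^p=e^{kH(p)}\E D^p$ decrease geometrically. The first claim follows from (\ref{split}), by the Minkowski inequality if $p\ge1$ and by the subadditivity of $x^p$ if $p<1$.

If $\beta\le1$, then $|U^\beta-(MU_1)^\beta|\le D^\beta$ by (\ref{close}). If $\beta>1$, then (\ref{close}) gives
$$
|U^\beta-(MU_1)^\beta|\le\beta D(D+MU_1)^{\beta-1}\le\beta2^{\beta-1}\big(D^\beta+DM^{\beta-1}U_1^{\beta-1}\big).
$$
The variables $DM^{\beta-1}\le D^\beta+M^\beta$ and $U_1^{\beta-1}$ are integrable and independent, so their product is integrable. \fdem

\section{Unboundedness of the supremum}
\label{unb}

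\begin{lemm}
\label{shift}
Let $f>0$ be a deterministic function as in Section \ref{prel}. Then $\P(f\cdot P_1<0)>0$.
\end{lemm}

\noindent
{\sl Proof.} Suppose that $f\cdot P_1\ge0$ a.s. Extend $f$ with period one. By (\ref{cf}), replacing $f(s)$ by $f(s+\theta)$ does not change the law of the integral. Hence, by linearity,
$$
f_n\cdot P_1\ge0\quad\mbox{a.s.},\qquad\mbox{where}\quad f_n(s):=\frac1n\sum_{k=1}^nf(s+k/n).
$$
Each $f_n(s)$ is a Riemann sum of mesh $1/n$ for $J:=\int_0^1f(s)ds>0$. So $f_n\to J$ uniformly, $f_n\cdot P_1\to JP_1$ in probability, and $P_1\ge0$ a.s. Then $\P(P_{1/n}<0)^n\le\P(P_1<0)=0$ for all $n$. Thus $P$ is nondecreasing along the rationals and, being right-continuous, is a subordinator. This case is excluded. \fdem

\begin{prop}
\label{pos}
$\bar G(u)>0$ for all $u$.
\end{prop}

\noindent
{\sl Proof.} The event $\{M>1\}$ is non-null and depends only on $V$. Freezing $V$ and using Lemma \ref{shift}, we get $\P(M>1,\,Y_1>0)>0$. So the event $B:=\{M>1,\,Y_1>\e\}$ is non-null for some $\e>0$. On $B$ we have $U\ge Y_1+MU_1\ge\e+U_1$, and $U_1$ is independent of $B$. Therefore
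$$
\bar G(u+\e)\ge\P(B)\bar G(u),\qquad u\in\bbr .
$$
Since $\bar G=1$ on $]-\infty,0[$, the claim follows by iteration. \fdem

\medskip
\noindent
{\bf Proof of the main theorem.} We apply Proposition \ref{tail} of the Appendix with $N:=M^\beta$. This choice is admissible by (\ref{M}).

\smallskip
{\it Upper bound.} By Lemma \ref{delta} we may take $\xi=U^\beta$ and $\xi'=U_1^\beta$. The same holds with $-P$ in place of $P$, that is, for $\hat U:=\sup_{t\ge 0}(-Y_t)$. Part $(i)$ of the proposition gives a constant $C$ such that
\begin{equation}
\label{upper}
\bar G(u)\le Cu^{-\beta},\qquad \P(\hat U>u)\le Cu^{-\beta},\qquad u>0 .
\end{equation}

{\it Lower bound.} Let $\zeta:=\sup_{n\ge0}Z_n$ and $\zeta_1:=\sup_{n\ge1}Z_n/M$, with $n$ running over the integers. These variables have the same law, and $\zeta_1$ is independent of $M$. They are finite, since $\sum_n\E Z_n^{\beta/2}<\infty$. As $\zeta=1\vee(M\zeta_1)$, the proposition applies to $\xi=\zeta^\beta$ and $\xi'=\zeta_1^\beta$, with $0\le\Delta\le1$. Here $\E\Delta>0$, for otherwise $(i)$ would give $\zeta=0$, whereas $\zeta\ge1$. By $(ii)$ there is $c>0$ such that
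$$
\P(\zeta>u)\ge2cu^{-\beta}\qquad\mbox{for all large }u .
$$

We now argue as in \cite{BD}. Fix $A>0$ with $CA^{-\beta}\le c$, and let $T$ be the first integer $n\ge 0$ with $Z_n>u$. The events $B_n:=\{T=n,\ Y_n\ge-Au\}\in\cF_n$ are disjoint, and their union contains $\{\zeta>u\}\setminus\{\hat U>Au\}$. By (\ref{upper}), $\sum_n\P(B_n)\ge cu^{-\beta}$ for large $u$. On $B_n\cap\{U_n>A+1\}$ we have $U\ge Y_n+Z_nU_n>u$. Since $U_n$ is independent of $\cF_n$, for large $u$
$$
\bar G(u)\ge\sum_n\P(B_n)\,\bar G(A+1)\ge c\,\bar G(A+1)u^{-\beta},
$$
and $\bar G(A+1)>0$ by Proposition \ref{pos}. Together with (\ref{upper}) and (\ref{sandwich}), this proves (\ref{bounds}).

\smallskip
{\it Exact asymptotic.} If $\cL(V_1)$ is non-arithmetic, so is the law of $\ln N=-\beta V_1$. Part $(iii)$ for $\xi=U^\beta$ and (\ref{sandwich}) give
$$
\lim_{u\to\infty}u^\beta\Psi(u)=C_\infty:=\frac{\E\big(U^\beta-(MU_1)^\beta\big)}{\beta\,\E M^\beta\ln M},
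$$
and $C_\infty>0$ by (\ref{bounds}). \fdem

\begin{rem}
{\rm For discrete-time recursions, the condition $\P(M>1,\,Y_1>0)>0$ used in Proposition \ref{pos} is a known criterion for a positive tail constant, see Section 3.2 of \cite{BD} and the references there. Lemma \ref{shift} shows that in the present model it always holds.}
\end{rem}

\begin{rem}
{\rm The hypothesis $\beta\in{\rm int}\,{\rm dom}\,H$ entered only through the last condition in (\ref{M}), and any $t>0$ could serve as the unit of time. The proof therefore covers the two extensions noted in \cite{KP}: it is enough that $\E e^{-\beta V_1}V_1^-<\infty$ and, for the exact asymptotic, that $\cL(V_t)$ is non-arithmetic for some $t>0$.}
\end{rem}

\section{Appendix: tails of distributions via truncated means}
\label{App}

\subsection{Choquet--Deny lemma}

The following fact, \cite{CD}, is needed only for the exact asymptotic. We recall its classical martingale proof, cf.~\cite{DSW}.

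\begin{lemm}
\label{CD}
Let $\rho$ be a non-arithmetic law on $\bbr$. If $\varphi$ is bounded and continuous and $\varphi(x)=\int\varphi(x-z)\rho(dz)$ for all $x$, then $\varphi$ is constant.
\end{lemm}

\noindent
{\sl Proof.} Let $\eta_j$ be independent with the law $\rho$. The bounded martingale $\varphi(x-\eta_1-\dots-\eta_n)$ has a limit which is invariant under finite permutations of the $\eta_j$. By the Hewitt--Savage law this limit is a.s. constant. So the martingale is constant, and $\varphi(x-\eta_1)=\varphi(x)$ a.s. By continuity, every point of the support of $\rho$ is a period of $\varphi$. The periods form a closed subgroup of $\bbr$ contained in no lattice, so this subgroup is $\bbr$. \fdem

\subsection{Power tails}

\begin{prop}
\label{tail}
Let $N>0$ satisfy $\E N=1$, $\P(N\ne1)>0$ and $\E N|\ln N|<\infty$. Let $\xi,\xi'\ge0$ be finite random variables with the same tail $\bar F(v):=\P(\xi>v)$. Suppose that $\xi'$ is independent of $N$ and that $\Delta:=\xi-N\xi'$ is integrable. Then:

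$(i)$ $v\bar F(v)\le c_N\E|\Delta|$ for all $v>0$, where $c_N<\infty$ depends only on $\cL(N)$;

$(ii)$ if $\E\Delta>0$, then $\liminf_{v\to\infty}v\bar F(v)>0$;

$(iii)$ if $\cL(\ln N)$ is non-arithmetic, then $\lim_{v\to\infty}v\bar F(v)=\E\Delta/m$, where $m:=\E N\ln N$.
\end{prop}

\noindent
{\sl Proof.} Note that $m>0$ by the Jensen inequality. For $v>0$ put
$$
\delta(v):=\E\big(\xi\wedge v-(N\xi')\wedge v\big).
$$
The variable under the expectation is bounded in absolute value by $|\Delta|$ and tends to $\Delta$ as $v\to\infty$. Hence
\begin{equation}
\label{lim}
|\delta(v)|\le\E|\Delta|,\qquad \lim_{v\to\infty}\delta(v)=\E\Delta .
\end{equation}
We have $\E(\xi\wedge v)=\int_0^v\bar F(s)ds$ and $(N\xi')\wedge v=N(\xi'\wedge(v/N))$. Using the independence and $\E N=1$, we obtain the identity
\begin{equation}
\label{key}
\delta(v)=\E\,N\int_{v/N}^v\bar F(s)ds ,
\end{equation}
where the integral is oriented. All three claims follow from (\ref{lim}) and (\ref{key}).

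\smallskip
$(i)$ Since $\E N(v-v/N)=0$, we may subtract a constant from the integrand:
$$
\delta(v)=\E\,N\int_{v/N}^v\big(\bar F(s)-\bar F(v)\big)ds .
$$
As $\bar F$ is nonincreasing, this oriented integral is nonnegative for every value of $N$. Choose $\lambda>1$ such that $c:=\E(1-\lambda N)^+>0$, which is possible because $\P(N<1)>0$. On $\{\lambda N<1\}$ the integral is at least $(v/N-\lambda v)(\bar F(v)-\bar F(\lambda v))$. Therefore
$$
c\,v\big(\bar F(v)-\bar F(\lambda v)\big)\le\delta(v)\le\E|\Delta| .
$$
Applying this at the points $\lambda^kv$, we get
$$
\bar F(v)=\sum_{k\ge0}\big(\bar F(\lambda^kv)-\bar F(\lambda^{k+1}v)\big)\le\frac Kv,\qquad K:=\frac{\lambda\,\E|\Delta|}{c(\lambda-1)} .
$$

$(ii)$ Let $b>1$ and write (\ref{key}) at the point $bv$. The integral is at most $bv\bar F(v)$ if $N\le b$, and at most $K\ln N$ if $N>b$. Thus
$$
\delta(bv)\le bv\bar F(v)+K\,\E I_{\{N>b\}}N\ln N .
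$$
Fix $b$ so large that the last term is less than $\E\Delta$, and let $v\to\infty$.

\smallskip
$(iii)$ Let $v_n\to\infty$. The functions $g_n(s):=v_n\bar F(v_ns)$, $s>0$, are nonincreasing, and $0\le g_n(s)\le K/s$. By the Helly selection theorem, a subsequence converges at every point to a nonincreasing function $g$. It suffices to show that $g(1)=\E\Delta/m$ for any such limit.

Write (\ref{key}) at the point $v_ne^x$:
$$
\delta(v_ne^x)=\E\,N\int_{e^x/N}^{e^x}g_n(s)ds .
$$
The variable under the expectation is dominated by $KN|\ln N|$, so we may pass to the limit. For the Lipschitz function $\Gamma(x):=\int_1^{e^x}g(s)ds$ this gives
\begin{equation}
\label{Gamma}
\Gamma(x)-\E\,N\Gamma(x-\ln N)=\E\Delta,\qquad x\in\bbr .
\end{equation}
The law $\rho(dz):=e^z\P(\ln N\in dz)$ is non-arithmetic. By (\ref{Gamma}), for each $y$ the bounded continuous function $x\mapsto\Gamma(x+y)-\Gamma(x)$ satisfies the equation of Lemma \ref{CD}, and so is constant. Since $\Gamma(0)=0$, the function $\Gamma$ is additive and continuous, that is, $\Gamma(x)=\gamma x$. Now (\ref{Gamma}) reads $\gamma m=\E\Delta$. Finally, $g(s)=\gamma/s$ for almost all $s$ and, $g$ being monotone, for all $s$. Hence $g(1)=\E\Delta/m$. \fdem

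\end{document}
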